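\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks

\title{De Sitter phases supported by the regularized vacuum stress tensor of a scalar field with arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the de Sitter solutions of the Friedmann equation sourced by the regularized vacuum stress tensor of a free massive scalar field with any curvature coupling $\xi$. There are at most five for arbitrary finite subtraction terms and at most four for covariant regularization, and both bounds are attained. In the covariant case we find the maximal number for every $\xi$. The conformally coupled field of mass $10M_{\rm pl}$, recently proposed as both the inflaton and dark energy, has at most one solution. For two explicit ranges of $\xi$, one of which contains $1/6$, a single covariantly regularized field does yield both Hubble rates exactly, without a cosmological constant. This requires an almost complete cancellation of the inverse Newton constant. With the observed Newton constant and no cosmological constant, no set of free scalar fields yields both rates unless it has a coupling of order $10^{61}$ or a correspondingly enormous number of members.
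\end{abstract}

\section{Introduction}

Cosmic expansion was nearly exponential during inflation, at a rate that we take to be $H_{\rm Inf}\approx10^{-5}M_{\rm pl}$, and is becoming so again today, at the rate $H_0\approx10^{-61}M_{\rm pl}$ \cite{Planck}. In de Sitter space the vacuum stress tensor of a quantum field is proportional to the metric, with a coefficient that depends on $H$. The Friedmann equation may then have several solutions, and one field might account for both epochs.

Ye \cite{Ye} recently examined this possibility with the stress tensors of Ref.~\cite{YZW}. From the small and large mass limits, supported by plots, that work concluded that a conformally coupled field with $m\approx10M_{\rm pl}$ is a candidate for both roles, and that a minimally coupled field fits neither. Self-consistent de Sitter solutions have a long history \cite{Starobinsky,Wada,PR,JA}. The most complete study is that of Gottschalk, Rothe and Siemssen \cite{GRS}, who treated covariant regularization with general coupling. They described the solution set as a union of analytic curves in the $(\xi,H)$ plane, relying in part on assumptions checked numerically. They also showed that two or three widely separated rates can be obtained by adjusting the parameters. To our knowledge, the maximal number of solutions at a given coupling has not been determined.

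In this paper, we solve this counting problem for covariant regularization. The maximum is two, three or four according to the value of $\xi$ (Table~\ref{main}). We also prove the sharp bound five for a larger class of subtractions, which includes those of Ref.~\cite{Ye}. We then find couplings for which one field gives both epochs without a cosmological constant, and derive the inequality \eqref{nogo}, which constrains every such model built from free scalar fields.

We first write the energy density as a Laplace transform and study its kernel. We then treat conformal, minimal and general coupling in turn. No step relies on a numerical scan. The decimal numbers in the proofs are values of explicit expressions at single points and can be checked with a calculator.

\section{Heat Kernel Representation of Vacuum Stress Tensor}

\subsection{Regularized vacuum stress tensor}

Let $(\Box+m^2+\xi R)\phi=0$ with $m>0$, in de Sitter space with $R=12H^2$, and define
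\[
x=\frac{m^2}{H^2},\qquad c=12\xi-2,\qquad \nu^2=\frac14-x-c .
\]
The Bunch--Davies vacuum exists for $x>\max(0,-12\xi)$, which we always assume. Its regularized stress tensor is $\rho\,g_{\mu\nu}$, where
\begin{align}
\rho&=\frac{H^4}{64\pi^2}\big[F(x)+Ax^2+Bx+C\big],\label{rho}\\
F(x)&=x(x+c)\Big[\psi\Big(\frac32+\nu\Big)+\psi\Big(\frac32-\nu\Big)-\ln x\Big]-\Big(c+\frac23\Big)x .\label{F}
\end{align}
The real constants $A,B,C$ specify the subtraction. They may depend on $m$ and $\xi$, but not on $H$. A bare cosmological constant is included in $A$. The result of Bunch and Davies \cite{BD} has $A=B=0$ and
\begin{equation}
C=C_0\equiv\frac1{15}-\frac{c^2}{2}.
\end{equation}
Local covariant regularizations differ from it only through $A$ and $B$, because the remaining ambiguous tensors vanish in de Sitter space \cite{Wald,GRS}. We therefore call $C=C_0$ the covariant case. Refs.~\cite{Ye,YZW} use $(A,B,C)=(0,\frac23,0)$ for $\xi=\frac16$ and $(0,0,6)$ for $\xi=0$.

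The Friedmann equation $3H^2=8\pi G\rho$ becomes
\begin{equation}
g(x)\equiv\frac{F(x)+C}{x}=b-Ax,\qquad
b=\frac{24\pi}{G_Rm^2},\qquad \frac1{G_R}=\frac1G-\frac{Bm^2}{24\pi}.
\label{fried}
\end{equation}
As shown below, $F$ is bounded as $x\to\infty$. Hence $A$ fixes the cosmological constant at low curvature, and $G_R$ is the Newton constant there. For fixed $m$ and $G$, the pair $(A,b)$ takes all real values. The number of solutions always means the number of distinct values of $H>0$.

\subsection{Laplace representation}

With $\lambda_l=l(l+1)$, define
\begin{equation}
\theta(t)=t\sum_{l\ge0}(2l+1)e^{-\lambda_lt},\qquad
K=\theta-t\theta'=t^2\sum_{l\ge1}(2l+1)\lambda_le^{-\lambda_lt},\qquad
L=\frac{15}2\theta'' .
\end{equation}
Then $K'=-\frac2{15}tL$. The function $e^{2t}K/(6t^2)$ is the heat trace on the unit four-sphere, familiar from the proper time method \cite{DC}. In the next subsection we obtain $\theta(0)=L(0)=1$ and $L'(0)=\frac47$, so that $K=1-\frac1{15}t^2-\frac8{315}t^3+O(t^4)$. We claim that
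\begin{equation}
\frac{F(x)}x=\int_0^\infty e^{-xt}\kappa(t)\,dt,\qquad
\kappa(t)=\frac{e^{-ct}K(t)-1+ct}{t^2}.
\label{lap}
\end{equation}
Indeed, the partial fraction series of $\psi$ gives
\begin{equation}
\Big(\frac Fx\Big)''=2\sum_{l\ge1}\frac{(2l+1)\lambda_l}{(x+c+\lambda_l)^3}-\frac1x+\frac c{x^2},
\label{second}
\end{equation}
which is also the second derivative of the integral. Both sides of \eqref{lap} vanish as $x\to\infty$, since the square bracket in \eqref{F} is $(c+\frac23)/x+O(x^{-2})$. This proves the claim.

Expanding at $t=0$ gives $\kappa=-C_0+\kappa_1t+O(t^2)$, and hence
\begin{equation}
F=-C_0+\frac{\kappa_1}x+O(x^{-2}),\qquad \kappa_1=-\frac{105c^3-42c+16}{630}.
\label{large}
\end{equation}
By \eqref{lap}, this expansion may be differentiated. The cubic has one real root, $c_0\approx-0.7728$, while $C_0$ vanishes at $c=\pm c_1$ with $c_1=\sqrt{2/15}$. The corresponding couplings are
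\begin{equation}
\xi_0\approx0.1023,\qquad \xi_\pm=\frac16\pm\frac1{\sqrt{1080}} .
\end{equation}
The values $\xi_-\approx0.1362$ and $\xi_+\approx0.1971$ also occur in the massless problem \cite{JA}.

Let $Z(h)$ be the number of zeros of $h$ on $(t_0,\infty)$, counted with multiplicity, where $t_0=0$ unless stated otherwise. We use two classical rules.

\emph{Rolle's rule.} If $h_1$ is a positive multiple of $(wh)'$ with $w>0$, then $Z(h)\le Z(h_1)+1$. The $1$ can be omitted if $h(t_0)=0$, or if $h$ and $h_1$ have the same sign just to the right of $t_0$. In those cases $wh$ has an extremum before its first zero.

\emph{Descartes' rule} \cite{PS}. In its domain of convergence, a Laplace transform has at most as many real zeros, with multiplicity, as its kernel has sign changes.

Since $g''$ is the transform of $t^2(\kappa+C)$, the two rules give
\begin{equation}
\text{number of solutions of \eqref{fried}}\ \le\ 2+Z(\kappa+C).
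\label{count}
\end{equation}
To bound the right hand side, set
\begin{align}
D&=t^2e^{ct}(\kappa+C)=K-e^{ct}(1-ct-Ct^2),\nonumber\\
f&=e^{-ct}L,\qquad N=f-\frac{15}2\big[c^2+C(2+ct)\big].
\end{align}
Then $D(0)=0$ and $D'=-\frac2{15}te^{ct}N$. Therefore
\begin{equation}
Z(\kappa+C)\le Z(N),\qquad N(0)=15(C_0-C)=-15\,[\kappa(0)+C].
\label{ZN}
\end{equation}
It remains to count the intersections of $f$ with a straight line. This requires the shape of $L$, which we study on each side of $t=\frac34$.

\subsection{The kernel at small $t$}

Write $\theta=e^{t/4}u$, so that $u=t\sum_{s\in\mathbb Z+1/2}|s|e^{-ts^2}$. With the Poisson weights $p_i(X)=e^{-X}X^i/i!$, define
\[
S_k(X)=\sum_{j\ge0}q_k(j)\,p_{j+k+1}(X),\qquad
q_k(j)=\prod_{i=0}^k\frac{j+1+i}{j+\frac12-i}.
\]
Since $q_k(j)\to1$ as $j\to\infty$, each $S_k$ is bounded and tends to $1$ as $X\to\infty$. Comparison of power series gives
\[
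\int_0^\infty2ye^{-y^2}\cos(2\sqrt X\,y)\,dy=1-S_0(X),\qquad
-X^2S_k'=(k+1)\Big(k+\frac12\Big)S_{k+1}.
\]
Poisson summation now yields $u=1+2\sum_{n\ge1}(-1)^{n+1}[S_0(X_n)-1]$ with $X_n=\pi^2n^2/t$. For $k\ge1$ it follows that
\begin{equation}
u^{(k)}(t)=\frac{2\,(2k)!}{(2\pi)^{2k}}\sum_{n\ge1}\frac{(-1)^{n+1}}{n^{2k}}S_k(X_n),
\label{uk}
\end{equation}
with uniform convergence. All derivatives of $u$ thus have positive limits at $t=0$. The values of $u,u',u'',u'''$ there are $1,\frac1{12},\frac7{240},\frac{31}{1344}$, which give $L(0)=1$ and $L'(0)=\frac47$.

We next bound $S_4$. For $j=0,\dots,7$ the coefficients $q_4(j)$ are
\[
36.6,\ \ -512,\ \ 1792,\ \ -2048,\ \ 512,\ \ 93.1,\ \ 39.4,\ \ 22.5,
\]
and for $j\ge4$ they decrease to $1$. The terms with $j\le9$ add up to $32X^5e^{-X}\sum_{j\le9}T_j$, where
\[
T_j=\frac{X^j}{j!\,(2j+1)(2j-1)(2j-3)(2j-5)(2j-7)} .
\]
At $X=13$ the ten $T_j$ are
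\[
0.0095,\ -0.2889,\ 1.8778,\ -3.4873,\ 1.2593,\ 0.2977,\ 0.1488,\ 0.0921,\ 0.0616,\ 0.0422,
\]
and their sum exceeds $0.012$. For $X\ge13$ we have $-2T_1>3T_0$ and $T_4+2T_5+3T_6>T_2$. Hence $\sum_{j\le9}(j-3)T_j>0$, so $X^{-3}\sum_{j\le9}T_j$ increases and stays positive. Poisson tail probabilities increase with $X$, and we obtain
\begin{align*}
S_4(X)&>\sum_{i\ge15}p_i(X)>p_{15}(13)+p_{16}(13)>0.15 &&(X\ge13),\\
S_4(X)&<23+1792\sum_{i\le11}p_i(52)<24 &&(X\ge52).
\end{align*}
For $t\le\frac34$ we have $X_n>13n^2$. The sum in \eqref{uk} with $k=4$ then exceeds $0.15-24\,\zeta(8)/256>0$. So $u$ and its first four derivatives are positive on $[0,\frac34]$, and the same holds for $\theta$. We conclude that
\begin{equation}
L>0,\qquad L'\ge\frac47,\qquad L''>0\qquad\Big(0\le t\le\frac34\Big).
\label{small}
\end{equation}

\subsection{The kernel at large $t$}

Let $\gamma=c+2=12\xi$ and $\mu_l=\lambda_l-2=0,4,10,18,\dots$, and define
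\begin{equation}
Y=\frac{e^{2t}L}{90}=\sum_{l\ge1}\frac{(2l+1)\lambda_l^2}{12}\Big(t-\frac2{\lambda_l}\Big)e^{-\mu_lt}.
\label{Y}
\end{equation}
Then $f=90e^{-\gamma t}Y$ and $f''=90e^{-\gamma t}(\partial-\gamma)^2Y$.

By \eqref{small}, $Y$, $Y'$ and $Y''$ are positive for $t\le\frac34$. For larger $t$, dropping the positive terms with $l\ge4$ gives
\[
e^{4t}Y''>240\Big(t-\frac56\Big)+8400\Big(t-\frac{11}{30}\Big)e^{-6t}.
\]
This is positive for $t\ge\frac56$, and on $[\frac34,\frac56]$ it exceeds $-20+3220e^{-5}>0$. Hence, for all $t>0$,
\begin{equation}
Y,\,Y',\,Y''>0,\qquad K'<0,\qquad 0<K<1 .
\label{Ypos}
\end{equation}

Now let $\gamma>0$. Starting from $Y_0=Y$, define $Y_1,\dots,Y_6$ by applying in succession
\[
\partial+10,\quad\partial+10,\quad\partial+4,\quad\partial+4,\quad\partial,\quad\partial,
\]
and put $V_j=(\partial-\gamma)^2Y_j=\gamma^2Y_j-2\gamma Y_j'+Y_j''$. The six operators remove the terms $l=1,2,3$ of \eqref{Y}. Each remaining term of $V_6$ is a positive multiple of $(t-\tau_l)e^{-\mu_lt}$, where
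\[
\tau_l=\frac2{\lambda_l}+\frac2{\mu_l}+\frac2{\mu_l-4}+\frac2{\mu_l-10}+\frac2{\mu_l+\gamma}
\le\frac1{10}+\frac19+\frac17+\frac14+\frac19<\frac34 .
\]
Thus $V_6>0$ on $[\frac34,\infty)$. The other $V_j(\frac34)$ are quadratic polynomials in $\gamma$, given in Table~\ref{values}.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|c}
$j$&$Y_j$&$Y_j'$&$Y_j''$&range of $\gamma>0$ with $V_j<0$\\\hline
0&0.088538&0.27316&0.85730&empty\\
1&1.1585&3.5890&10.174&$(2.20,\,4.00)$\\
2&15.174&46.064&110.08&$(1.64,\,4.44)$\\
3&106.76&294.34&402.44&$(0.80,\,4.71)$\\
4&721.38&1579.8&282.49&$(0.09,\,4.29)$\\
5&1579.8&282.49&$-3707.4$&$(0,\,1.72)$
\end{tabular}
\caption{Values at $t=\frac34$. The terms $l\le6$ of \eqref{Y} determine all digits shown.}
\label{values}
\end{table}

For each $\gamma$, the negative members of $V_0,\dots,V_6$ at $t=\frac34$ are consecutive, so this sequence changes sign at most twice. If $\gamma$ is an endpoint in the table, one member vanishes, and the same conclusion holds with either sign for it. Six applications of Rolle's rule, as in the Budan--Fourier theorem, give
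\begin{equation}
f''\Big(\frac34\Big)>0,\qquad Z(f'')\le2\ \text{ on }\Big(\frac34,\infty\Big)\qquad(\xi>0).
\label{tail}
\end{equation}
The term $l=1$ also shows that $f''>0$ at large $t$.

\section{Solutions for the Conformally Coupled Scalar Field}

For $c=0$, Eq.~\eqref{Ypos} gives $\kappa=(K-1)/t^2<0$. With the subtraction of Ref.~\cite{Ye} and $G=M_{\rm pl}^{-2}$, Eq.~\eqref{fried} reads
\begin{equation}
\frac{24\pi M_{\rm pl}^2}{m^2}=\frac23-\int_0^\infty e^{-xt}\,\frac{1-K(t)}{t^2}\,dt .
\end{equation}
The right hand side increases strictly with $x$. By \eqref{F} it runs from $0$ to $\frac23$. There is therefore no solution for $m^2\le36\pi M_{\rm pl}^2$ and exactly one for each larger mass. Near the threshold, \eqref{large} gives
\begin{equation}
m^2=36\pi M_{\rm pl}^2+\frac{H^2}{10}+O\Big(\frac{H^4}{m^2}\Big).
\end{equation}

The leading term is the mass $m\approx10.6M_{\rm pl}$ found in Ref.~\cite{Ye}, where the printed factor $36\pi^2$ should read $36\pi$. It is the mass at which $1/G_R$ vanishes, which explains why it is independent of $H$. The next term selects the Hubble rate. Inflation requires $m^2$ to exceed the threshold by a fraction $9\times10^{-14}$, and dark energy requires a fraction $9\times10^{-126}$. With this subtraction, a field of given mass can serve in at most one of the two roles.

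\section{Solutions for Minimal and Negative Coupling}

For $\xi\le0$, Eq.~\eqref{Ypos} shows that $f=90e^{|\gamma|t}Y$ has $f''>0$. Hence $Z(N)\le2$, with equality only if $N$ is positive both at $t=0$ and at large $t$. Suppose that this is so. Then $\kappa+C<0$ at $t=0$, by \eqref{ZN}. If $\xi<0$, we have $\kappa\to+\infty$ as $t\to\infty$. If $\xi=0$, we have $\kappa\to6$ and $N=15(6+C)(t-1)-30+o(1)$, which forces $6+C>0$. In both cases $Z(\kappa+C)$ is odd.

Thus $Z(\kappa+C)\le1$ for every $C$. So $\kappa$ is strictly monotonic, and it increases because $\kappa_1>0$. By \eqref{count} there are at most three solutions. For $C=C_0$ the kernel $\kappa+C_0$ is positive, and there are at most two. Both numbers are attained, since the free constants enter \eqref{fried} linearly and can be fitted to prescribed solutions.

Eq.~\eqref{lap} can be written as
\begin{equation}
F(x)=\int_0^\infty e^{-s}\kappa(s/x)\,ds ,
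\label{avg}
\end{equation}
so $F$ is strictly decreasing for all $\xi\le0$. For $\xi=0$, $F+6$ falls from $12$ to $\frac{119}{15}$. The minimally coupled model of Ref.~\cite{Ye} therefore has exactly one solution for each mass, and it obeys $2\pi<GH^2<\frac{360}{119}\pi$. This confirms the Planckian rate found there.

For $\xi<0$, $F$ diverges as $x\to12|\xi|$. Either $H_{\rm Inf}$ or $H_0$ can then be obtained with $A=B=0$ and $m^2\approx12|\xi|H^2$. Parker and Raval \cite{PR} found low curvature solutions of this kind from an approximate effective action. Because $F$ is monotonic, one mass cannot give both rates.

\section{Solutions for General Positive Coupling}

In this section $c>-2$. Then $\kappa=c/t-1/t^2$ at large $t$, up to exponentially small terms. At small $x$, Eq.~\eqref{F} gives $F=-cx\ln x+O(x)$, with $F\sim-\frac23x$ if $c=0$.

\subsection{Arbitrary subtraction}

First let $-2<c\le0$. By \eqref{small}, $f''=e^{-ct}(L''-2cL'+c^2L)$ is positive on $[0,\frac34]$. Also $f'(0)>0$ and $f'(\infty)=0$. Together with \eqref{tail}, this shows that $f'$ rises to a maximum, falls to a negative minimum, and then rises to zero.

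Hence $N'=f'-\frac{15}2cC$ has at most two zeros. It has two only if $C<0$ and $N'(0)<0$, or if $C>0$ and $N'(0)>0$. For $N$ to have three zeros, $N(0)$ must in addition be opposite in sign to $N'(0)$. By \eqref{ZN}, $\kappa+C$ then has the sign of $C$ at both ends, and its number of zeros is even. In every case, therefore, $Z(\kappa+C)\le2$.

Next let $c>0$, and define
\begin{equation}
P=(2+ct)^2\Big(\frac N{2+ct}\Big)'=(2+ct)f'-cf+\frac{15}2c^3,\qquad P'=(2+ct)f''.
\end{equation}
We show that $P>0$ on $[0,\frac34]$. With $y=ct\in[0,\frac34c]$,
\[
e^yP=(2+y)L'-c(3+y)L+\frac{15}2c^3e^y .
\]
By \eqref{small} and Table~\ref{values}, $L\le L(\frac34)<1.8$. For $c\ge0.9$ positivity follows from $\frac{15}2c^2e^y>1.8(3+y)$. For $c\le0.9$ we use $L\le1+tL'$, $L'\ge\frac47$ and $2-2y-y^2>0$ to get
\[
e^yP\ge\frac47(2-2y-y^2)-c(3+y)+\frac{15}2c^3(1+y).
\]
The right hand side is concave in $y$, and its values at the two endpoints are
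\[
\frac87-3c+\frac{15}2c^3,\qquad
\frac87-\frac{27}7c-\frac{15}{14}c^2+\frac{15}2c^3+\frac{45}8c^4 .
\]
The first is at least $\frac87-2c_1>0$. Expanded in $s=c-\frac25$, the second exceeds $0.052-0.33|s|+6s^2>0$. This proves the assertion.

Eq.~\eqref{tail} and Rolle's rule now give $Z(P)\le2$, and so $Z(N)\le3$. Equality requires $N(0)<0$, that is, $C>C_0$. If $c\le c_1$, this implies $C>0$, so $\kappa+C$ is positive at both ends and has at most two zeros. By \eqref{count}, there are at most four solutions for $0<\xi\le\xi_+$ and at most five for $\xi>\xi_+$.

To show that these bounds are attained, write \eqref{fried} as $F+C-bx+Ax^2=0$. Suppose that $F+C$ changes sign $k$ times. Since $F$ is bounded at infinity, a small $b$ of suitable sign adds a sign change at large $x$, and a much smaller $A$ adds another. This gives $k+2$ solutions.

For $c\le0$, $F$ starts from $0$ and becomes negative. By \eqref{large} it increases at large $x$ if $c>c_0$, and it has a positive limit if $c\le c_0$. For $0<c\le c_1$, $F$ starts from $0$, becomes positive, and is negative at large $x$. In each case $F$ is not monotonic, so some $C$ gives $k=2$.

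For $c$ slightly above $c_1$, continuity shows that $F$ still takes a positive value and later a negative one, while its limit $-C_0$ is now positive. A small negative $C$ gives $k=3$. Thus four solutions occur for every $\xi\in(0,\xi_+]$, and five occur just above $\xi_+$.

\subsection{Covariant regularization}

For $C=C_0$ we have $N(0)=0$. The bounds on $Z(N')$ and $Z(P)$ then give $Z(\kappa+C_0)\le2$. Near $t=0$ the function $\kappa+C_0$ is positive for $c<c_0$ and negative for $c\ge c_0$. At $c=c_0$ this follows from $N'(0)=0$ and $N''>0$. At large $t$ it is positive for $-c_1<c\le c_1$ and negative otherwise. There are three cases.

(i) Let $c_0\le c\le-c_1$. Here $cC_0\ge0$ and $N'(0)=-\frac{45}2\kappa_1\ge0$, so the shape of $f'$ gives $Z(N')=1$. The number $Z(\kappa+C_0)$ is even, and hence zero. Thus $g$ is strictly concave, and the maximal number of solutions is two.

(ii) Let $-2<c<c_0$ or $-c_1<c\le c_1$. Now $Z(\kappa+C_0)$ is odd, and hence one. From \eqref{second} and \eqref{large},
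\begin{equation}
g''=\frac{2C_0}{x^3}+\frac c{x^2}+O(x^{-1})\quad(x\to0),\qquad
g''\sim\frac{6\kappa_1}{x^4}\quad(x\to\infty).
\label{ends}
\end{equation}
These have opposite signs, so $g$ has exactly one inflection point. A suitable line close to the tangent there meets the graph three times. The maximal number is three.

(iii) Let $c>c_1$. Both expressions in \eqref{ends} are negative. Either $g''\le0$ everywhere and the maximal number is two, or $g''$ has the signs $-,+,-$. In the second case $g'$ falls from $+\infty$ to a local minimum, rises to a positive local maximum, and falls to zero. Choose $-A$ positive and between these two extreme values. Then $g+Ax$ has two maxima and tends to $-\infty$ at both ends. Taking $b$ just above the minimum between them gives four solutions.

To separate the alternatives in (iii), write $g''=\int_0^\infty e^{-(x+c)t}D\,dt$. Since $\partial_cD=C_0t^3e^{ct}$,
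\begin{equation}
\frac{\partial g''}{\partial c}\bigg|_{x+c}=\frac{6C_0}{x^4}<0\qquad(c>c_1).
\end{equation}
If $g''$ is positive somewhere, it therefore remains so when $c$ is lowered toward $c_1$. The values of $c$ with this property form an open interval $(c_1,c_*)$, which defines $\xi_*=(c_*+2)/12$.

At $c=0.47$ and $x=0.53$, the series term in \eqref{second} exceeds $0.809$. To check this, sum over $l\le7$ and bound the rest below using $\sum_{l\ge8}(2l+1)/\lambda_l^2=\frac1{64}$. The other terms of $g''$ add up to $-0.8018$, so $c_*>0.47$.

At $c=0.7$, the positivity of $P$ gives $N>0$ and $D<0$ on $(0,\frac34]$. For larger $t$ we have $K\le K(\frac34)<0.947$. The function $e^{ct}(1-ct-C_0t^2)$ has its minimum at $t=-2/(15cC_0)$, where it exceeds $0.962$. So $D<0$ for all $t>0$, and $c_*\le0.7$. Four solutions therefore occur precisely in the window
\begin{equation}
\xi_+<\xi<\xi_*,\qquad\text{where}\quad 0.205<\xi_*\le0.225 .
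\end{equation}
This window contains $\xi=\frac15$.

\section{One Field as Both the Inflaton and Dark Energy}

If $A$ is free, any two admissible rates can be fitted in \eqref{fried}, but the cosmological constant is then put in by hand. As in Ref.~\cite{Ye}, we now set $A=0$.

\subsection{Exact solutions at both rates}

Take $C=C_0$ and let $r=H_{\rm Inf}^2/H_0^2>1$. Both rates are solutions if and only if
\begin{equation}
g(x_1)=g(rx_1)=b,\qquad x_1=m^2/H_{\rm Inf}^2 .
\label{both}
\end{equation}
For $\xi\le0$, for $\xi_0\le\xi\le\xi_-$ and for $\xi\ge\xi_*$, the function $g$ is strictly convex or strictly concave and tends to zero. It is then monotonic, and \eqref{both} has no solution for any $r$.

In the narrow window $\xi_+<\xi<\xi_*$, $g$ increases from $-\infty$ at small $x$ and increases to $0$ at large $x$. If $g\ge0$ somewhere, $g(x)-g(rx)$ changes sign for all large $r$, and \eqref{both} can be solved. Otherwise repeated values of $g$ occur only in a compact range of $x$, and $r$ is bounded.

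The remaining couplings are
\begin{equation}
0<\xi<\xi_0\qquad\text{or}\qquad\xi_-<\xi\le\xi_+ .
\label{range}
\end{equation}
Here $\kappa+C_0$ changes sign once, so $g$ and $g'$ have at most one zero each. As $x\to0$, $g$ diverges with the sign opposite to that of its tail $\kappa_1/x^2$. It thus has exactly one zero $x_g$, followed by exactly one extremum $x_e$. A solution of \eqref{both} must lie in $[x_e/r,x_e]$. On this interval $g(x)-g(rx)$ is strictly monotonic and changes sign.

Therefore, for every coupling in \eqref{range} and every pair $H_{\rm Inf}>H_0$, there is exactly one pair $(m,B)$ for which both rates solve the Friedmann equation. That equation then has no other de Sitter solution.

As $r\to\infty$ we have $x_1\to x_g$, and
\begin{equation}
m\simeq\sqrt{x_g}\,H_{\rm Inf},\qquad \frac1{G_R}\simeq\frac{\kappa_1H_0^4}{24\pi m^2}.
\label{price}
\end{equation}
For conformal coupling, \eqref{F} gives $x_g\approx0.194$ and $m\approx0.44H_{\rm Inf}$, far below the Planck mass. This realizes the proposal of Ref.~\cite{Ye} with a single mass. However, as in that proposal, the $m^2H^2$ term almost cancels the Einstein term. The remainder $1/G_R$ is positive in the first range of \eqref{range} and negative in the second, and in both it is negligible compared with $M_{\rm pl}^2$.

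\subsection{A bound for any number of fields}

We now show that no other choice of subtraction avoids this difficulty. Consider finitely many free scalar fields, with arbitrary masses $m_i>0$, couplings $\xi_i$ and constants $B_i$, $C_i$, and with vanishing total cosmological constant. The Friedmann equation is
\begin{equation}
\frac{24\pi}{G_RH^2}=\sum_i\big[F_i(m_i^2/H^2)+C_i\big].
\label{many}
\end{equation}
For $\xi_i\le0$, we have shown that $F_i$ is decreasing. For $\xi_i>0$, Eq.~\eqref{avg} shows that two values of $F_i$ differ by at most $\sup\kappa-\inf\kappa$.

To bound this difference, note that $1-K\le0.12\,t^2$ for $t\le\frac34$, because $L<1.8$ there. Since also $0<1-K<1$,
\[
0<\frac{1-K}{t^2}\le\frac{16}9,\qquad (1+2t)\frac{1-K}{t^2}\le\frac{40}9\qquad(t>0).
\]
For $c\ge0$, writing $\kappa=(e^{-ct}-1+ct)/t^2-e^{-ct}(1-K)/t^2$ gives $-\frac{16}9\le\kappa\le\frac12c^2$. For $-2<c\le0$, the inequality $e^{-ct}\ge1-ct$ gives $\kappa\ge-\frac{40}9$. In that range $\kappa<6$ as well, because $\kappa$ is convex in $c$, is below $6$ at $c=-2$, and is negative at $c=0$. In both cases $\sup\kappa-\inf\kappa<72\xi^2+11$.

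Suppose that $H_0$ and $H_{\rm Inf}$ both solve \eqref{many}. Subtracting the two equations removes the $C_i$ and gives
\begin{equation}
\frac{24\pi}{G_R}\Big(\frac1{H_0^2}-\frac1{H_{\rm Inf}^2}\Big)\le\sum_{i:\ \xi_i>0}\big(72\,\xi_i^2+11\big).
\label{nogo}
\end{equation}
As a bound for arbitrary pairs of rates, this has the best possible coefficient $72$, since $F(\infty)-F(0^+)=\frac12c^2-\frac1{15}$. If $G_R$ has the observed value $M_{\rm pl}^{-2}$, the left hand side is about $8\times10^{123}$. A single field would need $\xi\gtrsim10^{61}$, and about $10^{122}$ fields would be needed with couplings of order unity.

\section{Summary}

We have counted the de Sitter solutions supported by the vacuum of a free massive scalar field, with the results shown in Table~\ref{main}. There are never more than five, and never more than four with covariant regularization.

\begin{table}[ht]
\centering
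\begin{tabular}{c|c|c}
coupling&covariant regularization&arbitrary subtraction\\\hline
$\xi\le0$&2&3\\
$0<\xi<\xi_0$&3&4\\
$\xi_0\le\xi\le\xi_-$&2&4\\
$\xi_-<\xi\le\xi_+$&3&4\\
$\xi_+<\xi<\xi_*$&4&$\le5$, attained near $\xi_+$\\
$\xi\ge\xi_*$&2&$\le5$
\end{tabular}
\caption{Maximal number of de Sitter solutions over the finite constants, for any $m>0$. Entries without an inequality sign are attained at every coupling in their row.}
\label{main}
\end{table}

With the subtractions of Ref.~\cite{Ye}, the conformally coupled field has one solution if $m^2>36\pi M_{\rm pl}^2$ and none otherwise, while the minimally coupled field has one Planckian solution. With covariant regularization and a coupling in the ranges \eqref{range}, one field gives both $H_{\rm Inf}$ and $H_0$ without a cosmological constant, at the cost shown in \eqref{price}. By \eqref{nogo}, no moderate number of free scalar fields with moderate couplings can do so while keeping the observed Newton constant.

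\section{Discussion and Outlook}

Our results concern exact de Sitter space in the Bunch--Davies vacuum. They do not address the stability of these solutions or transitions between them. The count also includes solutions of Planckian curvature, where the semiclassical equation need not apply. Two details remain open. The threshold $\xi_*$ is defined exactly, but we have only bracketed its value. For arbitrary subtraction, we have not found the full range of $\xi>\xi_+$ in which five solutions occur.

The assumptions behind \eqref{nogo} indicate where a common origin of the two epochs could still be found. One may allow self-interactions, fields with spin, or states and geometries without de Sitter invariance. Running vacuum models \cite{Sola}, in which the renormalization scale follows $H$, also lie outside the class \eqref{rho}. The energy densities of free spinor and vector fields have similar heat kernel representations, so they are a natural next application of the method.

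\end{document}
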